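\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\wh{\widehat} \def\ol{\overline}
\def\w{{\rm w}} \def\rank{\operatorname{rank}}
\def\E{\mathbb E} \def\D{\mathcal D}

\begin{document}
\title{Self-dual Quasi-abelian Codes of Bounded Index Attain the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every finite field, self-dual quasi-abelian codes of a fixed index are shown to attain the Gilbert--Varshamov bound, provided they exist and the index exceeds an explicit constant depending only on the field. In the binary case every even index from $30$ on suffices, and index $32$ gives doubly even codes. The same holds for self-orthogonal codes of smaller rate. The proof counts the words of small weight that can lie in a self-orthogonal code, by means of a sharp estimate for quadratic character sums over sparse vectors. For index $2$, half of the Gilbert--Varshamov distance is reached; whether the full distance is reached there remains open.
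\end{abstract}

\section{Introduction}

Let $F$ be a finite field with $q$ elements. For a linear code $C\subseteq F^N$ we write ${\rm R}(C)=\dim C/N$ for its rate and $\Delta(C)$ for its minimum weight divided by $N$. The Hamming weight of a word $x$ is $\w(x)$. The entropy function
$$h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$$
is increasing and strictly concave on $[0,1-q^{-1}]$. For $0<R<1$ define $\delta_q(R)$ by $h_q(\delta_q(R))=1-R$, and put $\delta_q=\delta_q(\frac12)$. A sequence of codes $C_i$ of growing length \emph{attains the Gilbert--Varshamov (GV) bound at rate $R$} if ${\rm R}(C_i)\to R$ and $\liminf\Delta(C_i)\ge\delta_q(R)$.

Let $G$ be an abelian group of order $n$ and $FG$ its group algebra. An $FG$-submodule of $(FG)^\ell$ is a \emph{quasi-$FG$ code of index $\ell$}, or a \emph{quasi-abelian code}; it has length $\ell n$. For cyclic $G$ these are the quasi-cyclic codes, and index $1$ gives the cyclic codes. Self-duality and self-orthogonality refer to the euclidean inner product.

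Self-dual codes attain the GV bound \cite{MST,PP}. So do quasi-cyclic and quasi-abelian codes of index $2$; see \cite{CPW,K,Ch,BM,FL22}. It is natural to ask whether the two structures can be imposed together at no cost.

Good self-dual quasi-cyclic codes with index tending to infinity were obtained in \cite{LS,D}. Good ones of index $2$ were obtained in \cite{MW} for $q=2$, in \cite{AOS} under Artin's conjecture, and by Lin and Fan \cite{LF} whenever $-1$ is a square in $F$. The relative distances in \cite{AOS,LF} are those with $h_q(\delta)<\frac14$, whereas the GV bound allows $h_q(\delta)<\frac12$. This gap is pointed out in \cite{FL22}. Algebraic geometry gives self-dual codes above the GV bound over large non-prime fields \cite{St,BS}, but does not reach small fields. We know of no earlier proof that self-dual quasi-abelian codes of bounded index attain the GV bound.

The cause of the gap is the following. A word lies in a self-orthogonal quasi-$FG$ code only if it is orthogonal to all its translates, which amounts to about $n/2$ quadratic equations. A word satisfying them lies in a random self-dual code about $q^{n/2}$ times more often than a word lies in an unrestricted random code. A union bound over all words of small weight therefore gives only $h_q(\delta)<\frac12-\frac1{2\ell}$. To recover the loss one must show that sparse words satisfy the equations essentially as rarely as uniformly random words do. We prove this once $\ell$ exceeds a constant.

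Let $\mu_q(n)$ be the least multiplicative order of $q$ modulo a prime divisor of $n$. As in \cite{LF}, we consider abelian groups $G_1,G_2,\dots$ whose orders $n_i>1$ are odd, coprime to $q$, and satisfy
\begin{equation}\label{hyp}
\lim_{i\to\infty}\frac{\log n_i}{\mu_q(n_i)}=0 .
\end{equation}
Such sequences exist unconditionally, with all $n_i$ prime. Indeed, only $O(t^2)$ primes divide $\prod_{m\le t}(q^m-1)$, so almost all primes $p$ have $\mu_q(p)\ge p^{1/3}$.

\begin{theorem}\label{main}
Let $G_1,G_2,\dots$ be as above. Fix integers $\ell,j$ with $1\le j\le\ell/2$, put $R=j/\ell$, and assume that
\begin{equation}\label{index}
\ell\cdot\delta_q(R)^2\ \ge\ (1-q^{-1})\ln q .
\end{equation}

{\rm(1)} There are self-orthogonal quasi-$FG_i$ codes of index $\ell$ and dimension $j(n_i-1)$ which attain the GV bound at rate $R$.

{\rm(2)} If $j=\ell/2$ and $(-1)^{\ell/2}$ is a square in $F$, then there are self-dual quasi-$FG_i$ codes of index $\ell$ which attain the GV bound at rate $\frac12$.
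\end{theorem}

The condition on $(-1)^{\ell/2}$ is necessary for self-dual codes of length $\ell n_i$ to exist. Since $\delta_2>0.11$, $\delta_3>0.159$ and $\delta_4>0.189$, inequality \eqref{index} holds for $q\le4$, every $\ell\ge30$ and every $j$. For large $q$ and $R=\frac12$ it asks for $\ell$ of size about $4\ln q$. In particular, binary self-dual quasi-cyclic codes of index $30$ attain the GV bound. Corollary \ref{doubly} gives doubly even ones of index $32$.

For index $2$ a different and short argument gives the following.

\begin{theorem}\label{two}
Let $G_1,G_2,\dots$ be as above, and let $-1$ be a square in $F$. There are self-dual quasi-$FG_i$ codes $C_i$ of index $2$ with $\liminf\Delta(C_i)\ge\delta_q/2$.
\end{theorem}

By strict concavity $h_q(\delta_q/2)>\frac14$, so this improves the bound of \cite{LF} for every $q$. For $q=2$ the relative distance rises from about $0.042$ to $0.055$. We do not prove the GV bound for index $2$, and our results do not decide whether cyclic codes are asymptotically good.

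Section \ref{s2} collects facts on abelian group algebras. Section \ref{s3} introduces the families of codes. Section \ref{s4} contains the character sum estimate and the proof of Theorem \ref{main}. Theorem \ref{two} is proved in Section \ref{s5}.

\section{Abelian codes}\label{s2}

Throughout, $G$ is abelian of odd order $n>1$ coprime to $q$, and $\mu=\mu_q(n)$. We use the standard description of $FG$ in the notation of \cite[Section 2]{LF}.

The map $g\mapsto g^{-1}$ extends linearly to an automorphism $a\mapsto\ol a$ of $FG$. If $\sigma(a)$ denotes the coefficient of the identity in $a$, then $\langle a,b\rangle=\sigma(a\ol b)$. Put
$$e_0=\frac1n\sum_{g\in G}g,\qquad a^\dag=(1-e_0)a,\qquad FG^\dag=(1-e_0)FG .$$
The algebra $FG^\dag$ is a direct sum of fields, its minimal ideals, each of dimension at least $\mu$. Grouping each with its image under the bar map gives
$$FG^\dag=\bigoplus_{e\in\wh E^\dag}FGe,\qquad \ol e=e,\qquad \dim FGe=2n_e,$$
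where $\wh E^\dag$ is a set of orthogonal idempotents. We call the $FGe$ \emph{blocks}. A block is of one of two kinds.
\begin{itemize}
\item \emph{Unitary:} $FGe$ is a field of order $q^{2n_e}$, and the bar map is its automorphism of order $2$.
\item \emph{Split:} $FGe=A\oplus\ol A$, where $A$ is a field of order $q^{n_e}$.
\end{itemize}
In both cases $(FGe)^\flat=\{z\in FGe\mid\ol z=z\}$ has dimension $n_e$. The map $z\mapsto z+\ol z$ sends each minimal ideal in $FGe$ onto $(FGe)^\flat$.

For an ideal $I\subseteq FG^\dag$, let $s(I)$ be the number of minimal ideals in $I$, and put
$$k(I)=\dim I,\qquad I^\circ=I\cap\ol I,\qquad k^\circ(I)=\dim I^\circ .$$
The ideal $I^\circ=I\cdot\ol I$ is the sum of the blocks contained in $I$.

\begin{lemma}\label{ideals}
Fix $c\ge1$ and $0<\theta<1$. Along a sequence of groups satisfying \eqref{hyp},
$$n\sum_{0\ne I\subseteq FG^\dag}c^{s(I)}\theta^{k(I)}\longrightarrow0 .$$
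\end{lemma}

\begin{proof}
The sum equals $\prod_A(1+c\,\theta^{\dim A})-1$, where $A$ runs over the minimal ideals of $FG^\dag$. This is at most $\exp(cn\theta^\mu)-1$, and $n^2\theta^\mu\to0$ by \eqref{hyp}.
\end{proof}

Every ideal $J$ of $FG$ has an \emph{information set}: a subset $W\subseteq G$ such that restriction of coefficients is a bijection $J\to F^W$. For $x=(x_1,\dots,x_\ell)\in J^\ell$, let $\w_W(x)$ be the total number of non-zero coefficients of the $x_i$ at elements of $W$. For $X\subseteq(FG)^\ell$, put
$$X^{\le\delta}=\{x\in X\mid\w(x)\le\delta\ell n\}.$$

Averaging over the translates of an information set underlies the known bounds for balanced codes \cite{BM,FL15}. We need it in a form that keeps track of non-linear conditions.

\begin{lemma}\label{window}
Let $W$ be an information set of $J$, and let $X\subseteq J^\ell$ be stable under multiplication by $G$. Then
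$$|X^{\le\delta}|\le n\cdot\big|\{x\in X\mid\w_W(x)\le\delta\ell|W|\}\big| .$$
\end{lemma}

\begin{proof}
The mean of $\w_W(gx)$ over $g\in G$ is $|W|\,\w(x)/n$. Hence every $x\in X^{\le\delta}$ is a translate of a word counted on the right.
\end{proof}

\section{Quasi-abelian codes of index $\ell$}\label{s3}

Fix $1\le j\le\ell/2$. For $x,y\in(FG)^\ell$ put
$$H(x,y)=\sum_{i=1}^\ell x_i\ol{y_i}\in FG .$$
Then $\langle x,y\rangle=\sigma(H(x,y))$, so a submodule on which $H$ vanishes is self-orthogonal. Components belonging to different idempotents of $\wh E^\dag\cup\{e_0\}$ are orthogonal for $H$.

\begin{definition}\label{family}
For $e\in\wh E^\dag$, let $\D_e$ be the set of free $FGe$-submodules of $(FGe)^\ell$ of rank $j$ on which $H$ vanishes. Let $D\subseteq F^\ell$ be a self-orthogonal code, possibly zero. The family $\D=\D(D)$ consists of the codes
$$C=De_0\oplus\bigoplus_{e\in\wh E^\dag}U_e,\qquad U_e\in\D_e .$$
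\end{definition}

For a unitary block, $\D_e$ consists of the totally isotropic $j$-subspaces of a non-degenerate hermitian space of dimension $\ell$. For a split block $A\oplus\ol A$, its members are the modules $U'\oplus\ol{U''}$, where $U',U''\subseteq A^\ell$ are $j$-subspaces orthogonal to each other under the dot product. In both cases $\D_e\ne\emptyset$, because $j\le\ell/2$.

Every $C\in\D$ is self-orthogonal, of dimension $j(n-1)+\dim D$. It is self-dual when $j=\ell/2$ and $D$ is self-dual. We give $\D$ the uniform distribution, so that the $U_e$ are independent.

For $x\in(FG)^\ell$ let $x^\dag=(1-e_0)x$, and let $I_x\subseteq FG^\dag$ be the ideal generated by the entries of $x^\dag$. Call $x$ \emph{isotropic} if $H(x^\dag,x^\dag)=0$. Every word of every $C\in\D$ is isotropic.

\begin{lemma}\label{prob}
Let $x\in(FG)^\ell$ be isotropic and $I=I_x$. For a random $C\in\D$,
$$\Pr(x\in C)\le2^{s(I)}\,q^{-(\ell-j)k(I)+k^\circ(I)/2}.$$
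\end{lemma}

\begin{proof}
We bound $\Pr(ex\in U_e)$ for each $e\in\wh E^\dag$ with $ex\ne0$. Put $Q=q^{n_e}$.

{\it Case 1}: the block is unitary. The hermitian space has
$$(Q^\ell-(-1)^\ell)(Q^{\ell-1}+(-1)^\ell)\ge\tfrac12Q^{2\ell-1}$$
non-zero isotropic vectors, and by Witt's theorem the unitary group permutes them transitively \cite[Chapter 10]{T}. Each $U_e$ contains $Q^{2j}-1$ of them. So the probability is at most $2Q^{-2(\ell-j)+1}$.

{\it Case 2}: the block is split and $ex=u+\ol v$, with $u,v\in A^\ell$ both non-zero. Isotropy means $u\cdot v=0$. Let $GL_\ell(A)$ act on $u$ naturally and on $v$ by the inverse transpose. It preserves $\D_e$ and is transitive on the $(Q^\ell-1)(Q^{\ell-1}-1)$ such pairs. So the probability is
$$\frac{(Q^j-1)^2}{(Q^\ell-1)(Q^{\ell-1}-1)}\le Q^{-2(\ell-j)+1}.$$

{\it Case 3}: the block is split and exactly one of $u,v$ is non-zero. The probability is $(Q^j-1)/(Q^\ell-1)\le Q^{-(\ell-j)}$.

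In Cases 1 and 2 the block contributes $2n_e$ to both $k(I)$ and $k^\circ(I)$. In Case 3 it contributes $n_e$ to $k(I)$ and nothing to $k^\circ(I)$. Multiplying over $e$ proves the lemma.
\end{proof}

The factor $q^{k^\circ(I)/2}$ is the loss described in the introduction. The next section cancels it.

\section{Self-dual and self-orthogonal codes of bounded index}\label{s4}

For $0<\delta<1-q^{-1}$, let $\nu_\delta$ be the distribution on $F$ which gives mass $1-\delta$ to $0$ and mass $\delta/(q-1)$ to each other element. Put
$$\lambda(\delta)=\frac{\delta}{(q-1)(1-\delta)},\qquad\rho(\delta)=1-\frac{q\,\delta^2}{q-1}.$$
Both numbers lie in $(0,1)$. Under the product measure $\nu_\delta^{\otimes N}$, a word of weight $w$ has mass
\begin{equation}\label{mass}
(1-\delta)^N\lambda(\delta)^w=q^{-h_q(\delta)N}\lambda(\delta)^{w-\delta N}.
\end{equation}
Fix a non-trivial additive character $\psi$ of $F$.

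\subsection{Quadratic sums over sparse vectors}

It is a familiar principle that a quadratic polynomial of large rank is nearly equidistributed, even when its variables are not uniform; see for example \cite{CTV,GK}. We need an exponential bound with an explicit constant, and we obtain the best possible one.

For a square matrix $M$ and a set $S$ of indices, $M_S$ denotes the principal submatrix on $S$.

\begin{lemma}\label{rank}
Let $M$ be a symmetric matrix over $F$ of rank $r$, and let $0\le\varepsilon\le1$. Form $S$ by keeping each index independently with probability $\varepsilon$. With $\rho=1-\varepsilon^2(1-q^{-1})$,
$$\Phi(M):=\E\,q^{-\rank(M_S)/2}\le\rho^{r/2}.$$
\end{lemma}

\begin{proof}
We use induction on the size of $M$; the case $M=0$ is trivial. Two facts are needed.

First, deleting one index lowers the rank by at most $2$. By induction, the resulting matrix has $\Phi\le\rho^{(r-2)/2}$.

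Second, if $M_P$ is invertible, then the Schur complement $M/P$ is symmetric of rank $r-|P|$, and
$$\rank M_S=|P|+\rank(M/P)_{S\setminus P}\qquad\text{for }S\supseteq P .$$

{\it Case 1}: the diagonal of $M$ is zero. Choose $i\ne i'$ with $M_{ii'}\ne0$. Then $M_P$ is invertible for $P=\{i,i'\}$. We condition on three events.
\begin{itemize}
\item If $i\notin S$, delete $i$. The conditional mean is at most $\rho^{(r-2)/2}$.
\item If $i\in S$ and $i'\notin S$, delete $i'$. Forcing $i$ into $S$ cannot lower the rank, so the conditional mean is again at most $\rho^{(r-2)/2}$.
\item If $P\subseteq S$, the conditional mean is $q^{-1}\Phi(M/P)\le q^{-1}\rho^{(r-2)/2}$.
\end{itemize}
The last event has probability $\varepsilon^2$. Hence
$$\Phi(M)\le(1-\varepsilon^2+\varepsilon^2q^{-1})\rho^{(r-2)/2}=\rho^{r/2}.$$

{\it Case 2}: $M_{ii}\ne0$ for some $i$. Put $t=q^{-1/2}$ and $P=\{i\}$. Conditioning on whether $i\in S$ gives
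$$\Phi(M)\le\varepsilon t\rho^{(r-1)/2}+(1-\varepsilon)\rho^{(r-2)/2}
=\big(\varepsilon t\sqrt\rho+1-\varepsilon\big)\rho^{(r-2)/2}.$$
Since $(1-\varepsilon+\varepsilon t^2)^2-t^2\rho=(1-\varepsilon)^2(1-t^2)\ge0$, we have $t\sqrt\rho\le1-\varepsilon+\varepsilon t^2$. Thus the bracket is at most $\varepsilon(1-\varepsilon+\varepsilon t^2)+1-\varepsilon=\rho$.
\end{proof}

\begin{lemma}\label{sum}
Let $\varphi$ be a quadratic form on $F^m$ whose polar form $B(u,v)=\varphi(u+v)-\varphi(u)-\varphi(v)$ has rank $r$. If $a$ has distribution $\nu_\delta^{\otimes m}$, then
$$\big|\E\,\psi(\varphi(a))\big|\le\rho(\delta)^{r/2}.$$
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta q/(q-1)$. We may generate $a$ by choosing $S$ as in Lemma \ref{rank} and then choosing $a$ uniformly in $F^S$. Let $M$ be the matrix of $B$. For fixed $S$ and independent uniform $u,v\in F^S$,
$$\big|\E\,\psi(\varphi(v))\big|^2=\E\,\psi\big(\varphi(u)+B(u,v)\big)\le\Pr(M_Su=0)=q^{-\rank M_S}.$$
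Average the square root over $S$ and apply Lemma \ref{rank}, noting that $1-\varepsilon^2(1-q^{-1})=\rho(\delta)$.
\end{proof}

Equality holds for $\varphi(a)=a_1a_2+\dots+a_{r-1}a_r$ with $r$ even.

\subsection{Counting isotropic words of small weight}

In this subsection $0<\delta_*<1-q^{-1}$ satisfies
\begin{equation}\label{star}
\ell\,\delta_*^2\ge(1-q^{-1})\ln q .
\end{equation}
Write $\lambda=\lambda(\delta_*)$ and $\rho=\rho(\delta_*)$. Since $1-x\le\exp(-x)$, inequality \eqref{star} gives $\rho^\ell\le q^{-1}$.

Let $I\subseteq FG^\dag$ be an ideal, put $J=I\oplus Fe_0$, and fix an information set $W$ of $J$. Thus $|W|=k(I)+1$. Let $X_I$ be the set of isotropic words in $J^\ell$.

\begin{lemma}\label{iso}
Let $y_1,\dots,y_\ell\in J$ be independent, each with distribution $\nu_{\delta_*}^{\otimes W}$ on $W$. Then
$$\Pr\big((y_1,\dots,y_\ell)\in X_I\big)\le2^{s(I)}q^{-k^\circ(I)/2}.$$
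\end{lemma}

\begin{proof}
For $a\in J$ the element $a^\dag\ol{a^\dag}$ lies in $I\cdot\ol I$ and is fixed by the bar map. So it lies in
$$V=\bigoplus_{FGe\subseteq I}(FGe)^\flat,\qquad\dim V=k^\circ(I)/2 .$$
For a linear form $f$ on $V$, let $\varphi_f(a)=f(a^\dag\ol{a^\dag})$. This is a quadratic form on $J\cong F^W$. By orthogonality of characters and independence,
\begin{equation}\label{fourier}
\Pr\Big(\sum_i y_i^\dag\ol{y_i^\dag}=0\Big)=\frac1{|V|}\sum_f\big(\E\,\psi(\varphi_f(y_1))\big)^\ell .
\end{equation}

The polar form of $\varphi_f$ is $B_f(a,b)=f(z+\ol z)$, where $z=a^\dag\ol{b^\dag}$. Distinct blocks are orthogonal for $B_f$. Let $T(f)$ be the set of those $e$ with $FGe\subseteq I$ for which $f$ does not vanish on $(FGe)^\flat$.

Take $e\in T(f)$ and $0\ne a\in FGe$. As $b$ runs over $FGe$, the product $z=a\ol b$ runs over a non-zero ideal of $FGe$. Hence $z+\ol z$ runs over all of $(FGe)^\flat$, and $B_f(a,b)\ne0$ for some $b$. So $B_f$ is non-degenerate on $FGe$, in every characteristic. Consequently
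$$\rank B_f\ge\sum_{e\in T(f)}2n_e .$$

A form $f$ is the same thing as a choice of one linear form on each $(FGe)^\flat$. By Lemma \ref{sum}, the sum in \eqref{fourier} therefore has absolute value at most
$$\sum_f\prod_{e\in T(f)}\rho^{\ell n_e}
=\prod_{FGe\subseteq I}\big(1+(q^{n_e}-1)\rho^{\ell n_e}\big)\le2^{s(I)},$$
because $\rho^\ell\le q^{-1}$.
\end{proof}

\begin{lemma}\label{light}
For $0\le\delta\le\delta_*$,
$$|X_I^{\le\delta}|\le n\,2^{s(I)}\,q^{-k^\circ(I)/2}\,\big(q^{h_q(\delta_*)}\lambda^{\delta_*-\delta}\big)^{\ell(k(I)+1)}.$$
\end{lemma}

\begin{proof}
The set $X_I$ is stable under $G$, since $H(gx,gx)=H(x,x)$. By Lemma \ref{window} it is enough to count the $x\in X_I$ with $\w_W(x)\le\delta\ell|W|$, and to multiply by $n$. By \eqref{mass}, each such word has probability at least
$$\big(q^{h_q(\delta_*)}\lambda^{\delta_*-\delta}\big)^{-\ell|W|}$$
under the distribution of Lemma \ref{iso}. That lemma bounds the sum of these probabilities.
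\end{proof}

\begin{theorem}\label{moment}
Assume \eqref{star}, and let $0\le\delta\le\delta_*$ and $R=j/\ell$. For a random $C\in\D$, the expected number of words $x\in C^{\le\delta}$ with $x^\dag\ne0$ is at most
$$n\,q^\ell\sum_{0\ne I\subseteq FG^\dag}4^{s(I)}\theta^{k(I)},\qquad
\text{where }\ \theta=\big(q^{h_q(\delta_*)-1+R}\lambda^{\delta_*-\delta}\big)^\ell .$$
\end{theorem}

\begin{proof}
Such a word is isotropic, and so belongs to $X_I^{\le\delta}$ for $I=I_x\ne0$. For each $I$, multiply the bounds of Lemmas \ref{prob} and \ref{light}. The factors $q^{\pm k^\circ(I)/2}$ cancel. Finally, use $\ell-j=\ell(1-R)$ and $q^{h_q(\delta_*)}\lambda^{\delta_*-\delta}\le q$.
\end{proof}

\subsection{The Gilbert--Varshamov bound}

It remains to deal with the words having $x^\dag=0$, which come from the short code $D$. As $\ell$ is fixed, an asymptotic existence theorem does not suffice for $D$.

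\begin{lemma}\label{short}
Let $\ell$ be even, let $(-1)^{\ell/2}$ be a square in $F$, and let $\ell\delta_q^2\ge(1-q^{-1})\ln q$. Then there is a self-dual code $D\subseteq F^\ell$ with $\Delta(D)>\delta_q$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_q$ and $\lambda=\l(\delta)$. Concavity of $h_q$ gives $\delta<\frac12(1-q^{-1})$. Hence $\lambda<1/(q+1)$ and $\ell>4$.

Self-dual codes of length $\ell$ exist under our hypotheses. By the mass formulas \cite{PP,RS}, a non-zero vector of weight less than $\ell$ lies in a proportion at most $1/(q^{\ell/2-1}+1)$ of them. Let $v_0$ be the number of vectors of weight at most $\delta\ell$. Counting these up to scalars, we see that it suffices to prove
\begin{equation}\label{need}
v_0\le(q-1)q^{\ell/2-1}.
\end{equation}

Let $p_*$ be the largest point mass of the binomial distribution with parameters $\ell$ and $\delta$. By \eqref{mass}, summing a geometric series, $v_0\le q^{\ell/2}p_*/(1-\lambda)$. Put $v=\ell\delta(1-\delta)$. Fourier inversion and the inequality $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$ give
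$$p_*\le\frac1{2\pi}\int_{-\pi}^{\pi}\exp\big(-v(1-\cos t)\big)\,dt\le\sqrt{\frac{\pi}{8v}} .$$
So \eqref{need} follows from
\begin{equation}\label{need2}
v\ge\frac\pi8\Big(\frac q{(q-1)(1-\lambda)}\Big)^2 .
\end{equation}
The hypothesis on $\ell$ says that $v\ge\ln q/(q\lambda)$. We check \eqref{need2} in three cases.
\begin{itemize}
\item If $q\ge4$, then $v>\ln4$, and the right side is below $\frac\pi8(\frac53)^2<1.1$.
\item If $q=3$, then $\delta<0.16$ and $\lambda<0.1$. So $v>3.6$, and the right side is below $1.1$.
\item If $q=2$, then $\delta<\frac19$ and $\lambda<\frac18$. So $v>2.7$, and the right side is below $2.1$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{almost}
Assume \eqref{hyp} and \eqref{index}. Let $D$ be zero, or self-orthogonal with $\Delta(D)\ge\delta_q(R)$. Let $\D_i$ be the family $\D(D)$ for the group $G_i$. For every $\delta<\delta_q(R)$, the proportion of codes $C\in\D_i$ with $\Delta(C)\le\delta$ tends to $0$.
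\end{theorem}

\begin{proof}
A non-zero codeword with $x^\dag=0$ has the form $ce_0$ with $0\ne c\in D$. Its weight is $n\,\w(c)>\delta\ell n$.

For the other codewords apply Theorem \ref{moment} with $\delta_*=\delta_q(R)$. Then $\theta=\lambda^{(\delta_*-\delta)\ell}$ is less than $1$ and does not depend on $i$. By Lemma \ref{ideals}, the expected number of such words of weight at most $\delta\ell n$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1) take $D=0$. For (2) take $D$ from Lemma \ref{short}. Choose $C_i\in\D_i$ with the largest minimum distance. By Theorem \ref{almost}, $\liminf\Delta(C_i)\ge\delta$ for every $\delta<\delta_q(R)$. The dimensions and the duality properties were noted after Definition \ref{family}.
\end{proof}

\begin{corollary}\label{doubly}
Let $q=2$ and assume \eqref{hyp}. There are doubly even self-dual quasi-$FG_i$ codes of index $32$ which attain the GV bound.
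\end{corollary}

\begin{proof}
Let $D$ be the direct sum of four extended Hamming codes of length $8$. It is doubly even and self-dual, and $\Delta(D)=\frac18>\delta_2$. By Theorem \ref{almost}, it is enough to show that every $C\in\D(D)$ is doubly even.

On the self-orthogonal code $C$, the map $x\mapsto\w(x)/2\bmod2$ is linear and $G$-invariant. Since $n$ is odd, it takes the same value at $x$ and at $\sum_ggx=e_0x$. The latter word is $ce_0$ with $c\in D$, and its weight $n\,\w(c)$ is divisible by $4$.
\end{proof}

\begin{remark}
The same estimate controls larger weights. For $\delta_q(R)\le\delta<1-q^{-1}$, take $\delta_*=\delta$ in Theorem \ref{moment}. Since $\sum_I4^{s(I)}\le5^{n/\mu}$, the expected size of $C^{\le\delta}$ is at most $q^{\ell n(h_q(\delta)-1+R)+o(n)}$. This is the exponent of an unrestricted random linear code.
\end{remark}

\section{Self-dual $2$-quasi-abelian codes}\label{s5}

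Let $\iota\in F$ satisfy $\iota^2=-1$. We use the codes of type I from \cite{LF},
$$C_{1,b}=\{(a,ab)\mid a\in FG\},\qquad b\ol b=-1,$$
which are self-dual. Fix $be_0=\iota e_0$. For each $e\in\wh E^\dag$, choose $be$ independently and uniformly among the solutions $\beta\in FGe$ of $\beta\ol\beta=-e$. There are $q^{n_e}+1$ solutions in a unitary block and $q^{n_e}-1$ in a split block, so at least $\frac12q^{n_e}$ in either case.

These codes have a reflection symmetry; compare \cite{AOS}. We use it to replace a codeword of small weight by a symmetric one, which is described by a single element of $FG$ instead of two.

\begin{lemma}\label{reflect}
If $\Delta(C_{1,b})\le\delta<1$, then there is $p\in FG$ with
$$p^\dag\ne0,\qquad\w(p)\le2\delta n,\qquad pb=-\iota\,\ol p .$$
\end{lemma}

\begin{proof}
Let $(a,d)\in C_{1,b}$ be non-zero of weight at most $2\delta n$. Then $a^\dag\ne0$, for otherwise the word would have weight $2n$. From $d=ab$ we get $\ol d\,b=-\ol a$.

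For $g\in G$ put $p_g=ga+\iota g^{-1}\ol d$. Then $\w(p_g)\le2\delta n$, and
$$p_gb=gd-\iota g^{-1}\ol a=-\iota\,\ol{p_g}.$$
Suppose that $p_g^\dag=0$ for all $g$. Then $g^2a^\dag$ does not depend on $g$. As $n$ is odd, $a^\dag$ is fixed by $G$, so $a^\dag=e_0a^\dag=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $0<\delta<\delta_q/2$. Let $p\in FG$, and let $I\ne0$ be the ideal generated by $p^\dag$.

Since $b$ is a unit, the equation $pb=-\iota\ol p$ forces $\ol I=I$. Then $pe$ is a unit of $FGe$ for every block $FGe\subseteq I$, and the equation determines $be$. So it holds with probability at most $2^{s(I)}q^{-k(I)/2}$.

By Lemma \ref{window} with $\ell=1$ and the usual bound on the volume of a Hamming ball, $I\oplus Fe_0$ has at most $n\,q^{h_q(2\delta)(k(I)+1)}$ elements of weight at most $2\delta n$. Lemma \ref{reflect} now gives
$$\Pr\big(\Delta(C_{1,b})\le\delta\big)\le nq\sum_{0\ne I\subseteq FG^\dag}2^{s(I)}\theta^{k(I)},
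\qquad\theta=q^{h_q(2\delta)-1/2}<1 .$$
By Lemma \ref{ideals} this tends to $0$. As $\delta<\delta_q/2$ was arbitrary, the codes $C_{1,b}$ of largest minimum distance have the stated property.
\end{proof}

\section{Conclusion}

Once the index passes a constant depending only on the field, self-duality costs quasi-abelian codes nothing with respect to the GV bound. The reason is that sparse words are isotropic essentially no more often than uniformly random words. For index $2$ we reached half of the GV distance.

The GV bound for the indices below \eqref{index}, and for index $2$ in particular, is left open. Lemma \ref{sum} is sharp for individual quadratic forms. A substantial reduction of the index along these lines would therefore need a bound for the sum \eqref{fourier} on average over $f$, in place of our termwise bound.

\end{document}
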